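\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
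\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{A short proof of the classification of finite depth\\ hyperfinite multifactor inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bischoff, Charlesworth, Evington, Giorgetti, and Penneys classified the connected hyperfinite $\rm II_1$ multifactor inclusions of finite index and finite depth, as well as the representations of a unitary multifusion category on hyperfinite $\rm II_1$ multifactors.
We give short proofs of both theorems.

Our main tool is an elementary $2$-norm inequality for a chain of three $\rm II_1$ factors.
It yields a generating tunnel by direct iteration, with no ultrapowers or Rohlin towers.
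Popa's uniqueness theorem for finite depth subfactors is not assumed, and is recovered as a special case.
\end{abstract}

\tableofcontents

\section{Introduction}

Popa proved in \cite{Pop90} that the standard invariant classifies hyperfinite $\rm II_1$ subfactors of finite index and finite depth.
Bischoff, Charlesworth, Evington, Giorgetti, and Penneys \cite{BCE} extended this to $\rm II_1$ \emph{multifactors}, i.e., finite direct sums of $\rm II_1$ factors, where one further invariant is needed.
In this article, we prove their two main theorems starting from the basic theory of bimodules.
We use no existence or uniqueness theorem for subfactors or for actions of tensor categories.

Write $\Inc$ for the class of connected unital inclusions $A\subset B$ of hyperfinite $\rm II_1$ multifactors with finite index and finite depth.
Write $\PA$ for the class of finite depth indecomposable unitary 2-shaded planar algebras, with the loop convention of Warning \ref{warn:Loops}.
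An inclusion in $\Inc$ has a standard invariant $\cP^{A\subset B}_\bullet\in\PA$, with $\cP^{A\subset B}_{0,+}=Z(A)$, and a unique Markov trace $\tr_B^{\rm Markov}$.
The definitions are recalled in \S\ref{sec:Background}.

\begin{thmalpha}[{\cite[Thm.~A]{BCE}}]
\label{thm:A}
The assignment $(A\subset B)\mapsto(\cP_\bullet^{A\subset B},\tr_B^{\rm Markov}|_{Z(A)})$ induces a bijection
\[
\frac{\Inc}{\text{\rm isomorphism of inclusions}}
\;\cong\;
\frac{\{(\cP_\bullet,\tau) : \cP_\bullet\in\PA,\ \tau\text{ \rm a faithful state on }\cP_{0,+}\}}
{\text{\rm planar $*$-isomorphism preserving the state}}\,.
\]
The assignment $(A\subset B)\mapsto\cP_\bullet^{A\subset B}$ induces a bijection
\[
\frac{\Inc}{\text{\rm Morita equivalence}}
\;\cong\;
\frac{\PA}{\text{\rm planar $*$-isomorphism}}\,.
\]
\end{thmalpha}

Let $R$ be the hyperfinite $\rm II_1$ factor and $\cC$ an $n\times n$ unitary multifusion category.
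The \emph{modular distortion} $\delta^\alpha$ of a representation $\alpha:\cC\to\Bim(R^{\oplus n})$, a notion due to Henriques, compares the left and right von Neumann dimensions of the bimodules $\alpha(c)$.
It lies in $\Hom(\cG_n,\bbR_{>0})$, where $\cG_n$ is the pair groupoid on $n$ objects.
In other words, it is a matrix of positive numbers with $\delta_{ij}\delta_{jk}=\delta_{ik}$.

\begin{thmalpha}[{\cite[Thm.~B]{BCE}}]
\label{thm:B}
The assignment $\alpha\mapsto\delta^\alpha$ induces a bijection
\[
\frac{\{\text{\rm representations }\cC\to\Bim(R^{\oplus n})\}}
{\text{\rm isomorphism induced by an element of }\Aut(R^{\oplus n})}
\;\cong\;
\Hom(\cG_n,\bbR_{>0}).
\]
Up to arbitrary isomorphism, $\cC$ has exactly one representation in $\Bim(R^{\oplus n})$.
\end{thmalpha}

We prove Theorem \ref{thm:B} first (Theorems \ref{thm:B2} and \ref{thm:B1}).
Theorem \ref{thm:A} then follows by counting dimensions (Theorems \ref{thm:A1} and \ref{thm:A2}).
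The heart of the matter is Lemma \ref{lem:Estimate}.
It concerns $\rm II_1$ factors $N\subset Q\subset M$ such that ${}_QL^2M_N$ embeds in a multiple of ${}_QL^2Q_N$.
For every self-adjoint $x\in M$ orthogonal to $Q'\cap M$, it provides a unitary $u\in Q$ with
\[
\|E_{N\vee(N'\cap M)}(uxu^*)\|_2\geq \frac{\|x\|_2}{6\lceil [Q:N]\rceil}.
\]
The constant does not depend on $M$.
Hence, however far down a tunnel we have gone, we can continue it so that the distance from a given operator to the relative commutants drops by a fixed factor.
Repeating this gives a generating tunnel.

The proof in \cite{BCE} runs in the opposite direction.
It develops extremality and homogeneity for multifactor inclusions, reduces to the homogeneous case by Morita equivalence, and then adapts Popa's argument.
That argument needs a uniform Pimsner--Popa inequality along the tunnel, a preliminary tunnel generating a subalgebra of finite index, and a contradiction in an ultrapower.
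Existence rests on a generalized Ocneanu compactness theorem for commuting squares, and Theorem \ref{thm:B} is deduced last, by a method of Izumi \cite{Izu17}.
One can instead try to reduce to a fusion category by means of Q-systems, as Giorgetti and Yuan do for existence \cite{GY20} (see also \cite{CP21}).
This leaves all of the analysis in the fusion case.
There, the uniqueness proofs we know go through Popa's theorems \cite{Pop90,Pop94} or through Tomatsu's Rohlin towers and intertwining argument \cite{Tom18,HP20}.
Below, the analysis consists of Lemma \ref{lem:Estimate}, its iteration in Theorem \ref{thm:Tunnel}, and the martingale argument of Lemma \ref{lem:Compactness}.

Several of our ideas are borrowed.
Generating tunnels, their adjustment by unitaries, and the way hyperfiniteness enters are due to Popa \cite[\S4]{Pop90}.
We have not seen Lemma \ref{lem:Estimate} elsewhere, but it may be viewed as a quantitative, one-step form of his use of Pimsner--Popa bases in \cite[Thm.~4.9]{Pop90}.
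Our model representation is a variant of the usual inductive limit construction \cite{Pop90,HY00}.
Lemma \ref{lem:Compactness} is a case of Ocneanu compactness.
Its proof combines the martingale of \cite[Thm.~5.7.1]{JS97} with the description of relative commutants by natural transformations used in \cite{NY17}.
Subfactors were classified by way of actions of categories in \cite{Tom18}.
Finally, the dimension formulas in \S\ref{sec:Distortion} and Lemma \ref{lem:InclusionWeights} appear in equivalent forms in \cite{BCE}, and we reprove them here.

\section{Background}
\label{sec:Background}

All von Neumann algebras have separable predual.
We write $E_P$ for the trace-preserving conditional expectation onto $P$, and $\dist$ for distance in the $2$-norm.

\subsection{Unitary multifusion categories}

An \emph{$n\times n$ unitary multifusion category} is an indecomposable semisimple rigid $\rm C^*$ tensor category $\cC$, with finitely many classes of simple objects, whose unit is a sum $1_1\oplus\dots\oplus1_n$ of $n$ simple objects.
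We take $\cC$ to be strict, abbreviate $a\otimes b$ to $ab$ for objects, and set $\cC_{ij}:=1_i\cC1_j$.

\begin{facts}[{\cite{LR97,BDH14,Pen20}}]
\mbox{}
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:unit}
Every $\cC_{ij}$ is non-zero.
If $0\neq c\in\cC_{ij}$, then its dual $\ol c$ lies in $\cC_{ji}$, and $1_j$ is a summand of $\ol cc$.
\item
Each $0\neq c\in\cC_{ij}$ has a dimension $d(c)=d(\ol c)>0$.
The dimension is additive on $\cC_{ij}$, and $d(ab)=d(a)d(b)$ for $a\in\cC_{ij}$ and $b\in\cC_{jk}$.
\end{enumerate}
\end{facts}

We give each endomorphism algebra of $\cC$ the faithful trace $\Tr$ that takes the value $d(s)$ on a projection onto a simple object $s$.
For $a\in\cC_{ij}$ and $b\in\cC_{jk}$, it satisfies $\Tr(f\otimes g)=\Tr(f)\Tr(g)$ whenever $f\in\End_\cC(a)$ and $g\in\End_\cC(b)$.

\begin{nota}
\label{nota:W}
Throughout, $W\in\cC_{11}$ is the direct sum of two copies of each simple object of $\cC_{11}$.
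It has the following two properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W:all}
If $0\neq Y\in\cC_{1j}$, then $WY$ contains every simple $s\in\cC_{1j}$.
Indeed, $s$ is a summand of $(s\ol Y)Y$ by \ref{C:unit}, and $s\ol Y$ embeds in a multiple of $W$.
\item\label{W:matrix}
$\End_\cC(W^m)$ contains a unital copy of $M_{2^m}(\bbC)$.
\end{enumerate}
\end{nota}

\subsection{Bimodules and representations}

Modules are Hilbert spaces with normal unital actions, and $\boxtimes$ is Connes fusion.
The symbol $\dim$ always means the \emph{right} von Neumann dimension, so that the left dimension of a bimodule $K$ is $\dim\ol K$.
We need only the following textbook facts.
They apply to multifactors one summand at a time.

\begin{facts}[{\cite{MvN43,Jon83,Sau83,PP86,Bis97}}]
Let $N$ be a $\rm II_1$ factor.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:dim}
Right $N$-modules are classified by their dimension, and every positive real number occurs.
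For modules and bimodules over $\rm II_1$ factors, $\dim$ is additive and $\dim(H\boxtimes K)=\dim H\cdot\dim K$.
A bimodule $K$ is dualizable exactly when $\dim K$ and $\dim\ol K$ are finite, and its dual is then $\ol K$.
\item\label{F:Morita}
If $0<\dim H_N<\infty$, then $Q:=\End_{-N}(H)$ is a $\rm II_1$ factor, and its trace is given on projections by $\tr(e)=\dim(eH)/\dim H$.
If $N\cong R$, then $Q\cong R$.
The bimodule ${}_QH_N$ is \emph{invertible}, meaning that $H\boxtimes_N\ol H\cong L^2Q$ and $\ol H\boxtimes_QH\cong L^2N$.
Every invertible bimodule between $\rm II_1$ factors is of this form.
\item\label{F:conj}
Two projections of equal trace in $N$ are unitarily conjugate.
So are two unital copies of $M_m(\bbC)$.
\item\label{F:basic}
If $N\subset Q$ is a subfactor of finite index, then the basic construction $\langle Q,e_N\rangle\subset B(L^2Q)$ is a $\rm II_1$ factor, $E_Q(e_N)=[Q:N]^{-1}$, and $\langle Q,e_N\rangle e_N=Qe_N$.
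\end{enumerate}
\end{facts}

\begin{defn}
A \emph{representation} of $\cC$ is a fully faithful unitary tensor functor $\alpha:\cC\to\Bim(A)$, where $A$ is a hyperfinite $\rm II_1$ multifactor.
Since $Z(A)\cong\End_\cC(1)$, we have $A\cong R^{\oplus n}$.
We always number the summands of $A$ so that $\alpha(1_i)\cong L^2A_i$.

An \emph{isomorphism} from $\alpha$ to $\beta:\cC\to\Bim(B)$ is an invertible bimodule ${}_B\Phi_A$ with natural bimodule unitaries $\phi_c:\Phi\boxtimes_A\alpha(c)\to\beta(c)\boxtimes_B\Phi$ such that, suppressing tensorators,
\begin{equation}
\label{eq:Coherence}
\phi_{ab}=(\id_{\beta(a)}\boxtimes\,\phi_b)\circ(\phi_a\boxtimes\id_{\alpha(b)}).
\end{equation}
Isomorphisms are composed by fusion and inverted by passing to $\ol\Phi$.
We say that $(\Phi,\phi)$ is \emph{induced by} a $*$-isomorphism $\varphi:A\to B$ if $\Phi$ is $L^2B$, with $A$ acting on the right through $\varphi$.
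\end{defn}

\subsection{Multifactor inclusions}

Let $A\subset B$ be a unital inclusion of $\rm II_1$ multifactors.
Denote the minimal central projections of $A$ by $(p_i)_{i\in I_+}$ and those of $B$ by $(q_j)_{j\in I_-}$.
Put $X:={}_AL^2B_B$ and $X_{ij}:=p_iXq_j$.
The inclusion is \emph{connected} if $Z(A)\cap Z(B)=\bbC$, or equivalently, if the bipartite graph with an edge for each non-zero $X_{ij}$ is connected.
It has \emph{finite index} if $X$ is dualizable.
It has \emph{finite depth} if moreover the full subcategory $\cC(X)\subset\Bim(A\oplus B)$ generated by $X$ and $\ol X$ under fusion, direct sums, and subobjects is multifusion.

An \emph{isomorphism} from $A\subset B$ to $\wt A\subset\wt B$ is a $*$-isomorphism $B\to\wt B$ carrying $A$ onto $\wt A$.
A \emph{Morita equivalence} is an invertible $\wt A$--$A$ bimodule $\Phi_+$ with a $*$-isomorphism $\wt B\to\End_{-B}(\Phi_+\boxtimes_AL^2B)$ extending the left action of $\wt A$.
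By \ref{F:Morita}, one exists if and only if there are an invertible $\wt A$--$A$ bimodule $\Phi_+$ and an invertible $\wt B$--$B$ bimodule $\Phi_-$ with
\begin{equation}
\label{eq:Morita}
\Phi_+\boxtimes_AL^2B\;\cong\;L^2\wt B\boxtimes_{\wt B}\Phi_-
\qquad\text{as $\wt A$--$B$ bimodules.}
\end{equation}

\begin{fact}[{\cite[Thm.~3.7.3]{GHJ89}}]
\label{fact:Markov}
Suppose $A\subset B$ is connected and has finite index.
Let $T_{ij}:=\dim X_{ij}=\tr_{q_jB}(p_iq_j)$ and $\wt T_{ji}:=\dim\ol{X_{ij}}$.
The Markov trace is the unique tracial state on $B$ whose vector of values on the $q_j$ is a strictly positive eigenvector of $\wt TT$.
Its values on the $p_i$ are obtained by applying $T$ to that vector.
\end{fact}

\subsection{Planar algebras and standard invariants}
\label{sec:StandardInvariants}

\begin{defn}
A \emph{shaded pair} $(\cC,X)$ consists of an $n\times n$ unitary multifusion category, a partition $\{1,\dots,n\}=I_+\sqcup I_-$, and an object $X=\bigoplus_{i\in I_+,j\in I_-}X_{ij}$, with $X_{ij}\in\cC_{ij}$, such that $X$ and $\ol X$ generate $\cC$.
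An \emph{equivalence} $(\cC,X)\to(\wt\cC,\wt X)$ is a unitary tensor equivalence $G$ together with a unitary $G(X)\cong\wt X$.
\end{defn}

Given a shaded pair, put $D_{ij}:=d(X_{ij})$.
Since $\cC$ is indecomposable, the bipartite graph of $X$ is connected.
By the Frobenius--Perron theorem, there is up to scaling exactly one $\nu\in\bbR_{>0}^n$ such that, for some $\kappa>0$,
\begin{equation}
\label{eq:FP}
\sum_{j\in I_-}D_{ij}\nu_j=\kappa\nu_i\quad(i\in I_+),
\qquad\qquad
\sum_{i\in I_+}D_{ij}\nu_i=\kappa\nu_j\quad(j\in I_-).
\end{equation}

\begin{warn}
\label{warn:Loops}
In the planar algebras of $\PA$, the two closed loops are required to equal one and the same scalar.
This convention is implicit in the statement of \cite[Thm.~A]{BCE}.
It cannot be dropped, since every standard invariant satisfies it.
\end{warn}

We pass between planar algebras and categories by the usual dictionary.
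By \cite[Thm.~C]{Pen20}, finite depth indecomposable unitary 2-shaded planar algebras are equivalent to shaded pairs equipped with a unitary dual functor, and $\cP_{0,+}=\End_\cC(\bigoplus_{i\in I_+}1_i)=\bbC^{I_+}$.
By \cite[Thm.~A]{Pen20}, unitary dual functors are classified, up to unique unitary isomorphism, by homomorphisms from the universal grading groupoid to $\bbR_{>0}$.
The homomorphism records the ratio of the two loop values of each simple object.
Here the groupoid is finite, so this ratio is constant on each $\cC_{ij}$.
Thus unitary dual functors correspond to vectors $m\in\bbR^n_{>0}$ up to scaling, with $c\in\cC_{ij}$ having loop values $d(c)m_j/m_i$ on $1_i$ and $d(c)m_i/m_j$ on $1_j$.
The two loops of $X$ equal a common scalar exactly when $m$ solves \eqref{eq:FP}, and this singles out one dual functor.

We may therefore identify $\PA$ with the class of shaded pairs, and planar $*$-isomorphism with equivalence.
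As in \cite[\S2.5]{BCE}, the \emph{standard invariant} of an inclusion in $\Inc$ is the pair $(\cC(X),X)$ with $X={}_AL^2B_B$.
The box spaces of the corresponding planar algebra $\cP^{A\subset B}_\bullet$ are the higher relative commutants \cite{JP11,DGG14}.

\section{Distortion and weights}
\label{sec:Distortion}

All dimensions in a representation are controlled by a single vector.

\begin{lem}
\label{lem:Weight}
For each representation $\alpha$ of $\cC$ there is a $\lambda\in\bbR_{>0}^n$, unique up to scaling, such that
\[
\dim\alpha(c)=d(c)\,\lambda_i/\lambda_j\qquad\text{for all }c\in\cC_{ij}.
\]
\end{lem}
\begin{proof}
For $0\neq c\in\cC_{ij}$, put $\rho(c):=\dim\alpha(c)/d(c)$.
This is a convex combination of the values of $\rho$ on the simple summands of $c$, so $\rho$ is bounded and bounded away from $0$.
It is also multiplicative.
For $c\in\cC_{ii}$, the identity $\rho(c^k)=\rho(c)^k$ therefore forces $\rho(c)=1$.
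For non-zero $a,b\in\cC_{ij}$, we then have $\rho(a)\rho(\ol b)=1=\rho(b)\rho(\ol b)$.
So $\rho$ takes a constant value $\rho_{ij}$ on $\cC_{ij}$, and $\rho_{ij}\rho_{jk}=\rho_{ik}$.
Take $\lambda_i:=\rho_{i1}$.
Uniqueness is clear.
\end{proof}

\begin{defn}
We call $\lambda^\alpha:=\lambda$ the \emph{weight} of $\alpha$, and we identify proportional weights.
The \emph{modular distortion} of $\alpha$ is
\[
\delta^\alpha_{ij}:=\big(\dim\ol{\alpha(c)}\,/\dim\alpha(c)\big)^{1/2}=\lambda_j/\lambda_i
\qquad(0\neq c\in\cC_{ij}).
\]
\end{defn}

The formula $\delta_{ij}=\lambda_j/\lambda_i$ identifies $\bbR^n_{>0}$ modulo scaling with $\Hom(\cG_n,\bbR_{>0})$; the inverse is $\lambda_j:=\delta_{1j}$.
We work with weights from now on.

\begin{lem}
\label{lem:ChangeWeight}
Let $\alpha:\cC\to\Bim(A)$ be a representation.
\begin{enumerate}[label={\rm(\arabic*)}]
\item
If $(\Phi,\phi)$ is an isomorphism from $\alpha$ to $\beta:\cC\to\Bim(B)$, then $\Phi=\bigoplus_i\Phi_i$ with $\Phi_i$ an invertible $B_i$--$A_i$ bimodule, and $\beta$ has weight $(\lambda^\alpha_i\dim\Phi_i)_i$.
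\item
Every $\lambda\in\bbR^n_{>0}$ is the weight of a representation isomorphic to $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The unitary $\phi_{1_i}$ shows that $\Phi_i:=\Phi\boxtimes_AL^2A_i$ is supported on $B_i$ on the left.
For $0\neq c\in\cC_{ij}$, take dimensions in $\Phi_i\boxtimes\alpha(c)\cong\beta(c)\boxtimes\Phi_j$.
This gives $(\lambda^\alpha_i/\lambda^\alpha_j)\dim\Phi_i=(\lambda^\beta_i/\lambda^\beta_j)\dim\Phi_j$, as required.

(2) Choose right $A_i$-modules $\Phi_i$ of dimension $\lambda_i/\lambda^\alpha_i$.
Let $\Phi:=\bigoplus_i\Phi_i$ and $B:=\End_{-A}(\Phi)$.
By \ref{F:Morita}, $c\mapsto\Phi\boxtimes\alpha(c)\boxtimes\ol\Phi$ is a representation in $\Bim(B)$, isomorphic to $\alpha$ via $\Phi$.
Now apply (1).
\end{proof}

\section{Generating tunnels}
\label{sec:Tunnels}

\subsection{An inequality for three factors}

The idea of the next lemma is as follows.
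A Pimsner--Popa basis shows that \emph{left multiplication} by a suitable element of $Q$ moves a definite part of any vector into $N\vee(N'\cap M)$.
On an off-diagonal corner $pM(1-p)$, left multiplication by a unitary of $pQp$ is a \emph{conjugation}.

\begin{lem}
\label{lem:Estimate}
Let $N\subset Q\subset M$ be $\rm II_1$ factors, let $\ell\geq[Q:N]$ be an integer, and put $P:=N\vee(N'\cap M)$.
Suppose that for some $r$ there is a $Q$--$N$ bimodular isometry $w:L^2M\to L^2Q\otimes\bbC^r$.
Then for every self-adjoint $x\in M$ with $E_{Q'\cap M}(x)=0$, there is a unitary $u\in Q$ with
\[
\|E_P(uxu^*)\|_2\geq\frac{\|x\|_2}{6\ell}.
\]
\end{lem}
\begin{proof}
We may assume $x\neq0$.

\step{Step 1, a large corner}
Let $\gamma$ be the supremum of $\|px(1-p)\|_2$ over all projections $p\in Q$.
Since $x=x^*$, we have $\|[p,x]\|_2=\sqrt2\,\|px(1-p)\|_2\leq\sqrt2\,\gamma$.
A self-adjoint contraction $h\in Q$ equals $-1+\int_{-1}^1\chi_{(t,1]}(h)\,dt$, so $\|[h,x]\|_2\leq2\sqrt2\,\gamma$.
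Taking real and imaginary parts, we get $\|x-uxu^*\|_2=\|[u,x]\|_2\leq4\sqrt2\,\gamma$ for every unitary $u\in Q$.
The $\|\cdot\|_2$-closed convex hull of the elements $uxu^*$ contains $E_{Q'\cap M}(x)=0$.
Hence $\|x\|_2\leq4\sqrt2\,\gamma<6\gamma$, and there is a projection $p\in Q$ such that
\[
y:=px(1-p)\qquad\text{satisfies}\qquad\|y\|_2\geq\|x\|_2/6.
\]
Conjugating $x$ by a unitary of $Q$ affects neither the hypothesis nor the conclusion.
By \ref{F:conj}, we may thus assume $p\in N$.

\step{Step 2, a basis in the corner}
We work in the $\rm II_1$ factor $\langle Q,e_N\rangle$ and use \ref{F:basic}.
The projection $pe_N$ has trace $\tr(p)/[Q:N]\geq\tr(p)/\ell$.
So there are partial isometries $z_1,\dots,z_\ell$ with $\sum_iz_iz_i^*=p$ and $z_i^*z_i\leq pe_N$.
Write $z_i=z_ie_N=m_ie_N$ with $m_i\in Q$.
As $z_i=pz_ip$ and $p$ commutes with $e_N$, we may take $m_i\in pQp$.
Thus
\begin{equation}
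\label{eq:Basis}
\sum_{i=1}^\ell m_ie_Nm_i^*=p.
\end{equation}
Applying $E_Q$ gives $\sum_im_im_i^*=[Q:N]\,p$, whence $\|m_i\|\leq\sqrt\ell$.

\step{Step 3, transfer to $L^2M$}
For $\varepsilon\in\bbC^r$, the vector $w^*(\hat1\otimes\varepsilon)$ is $N$-central, so it lies in $L^2(N'\cap M)$.
Therefore $w^*$ maps $L^2N\otimes\bbC^r$ into $L^2P$.
Equivalently, $(e_N\otimes1)w$ vanishes on $(L^2P)^\perp$.
It follows that $\|(e_N\otimes1)w(z)\|\leq\|E_P(z)\|_2$ for all $z\in M$.
Since $y=py$ and $w$ is left $Q$-linear, \eqref{eq:Basis} yields
\[
\|y\|_2^2=\big\langle(p\otimes1)w(y),w(y)\big\rangle
=\sum_{i=1}^\ell\|(e_N\otimes1)w(m_i^*y)\|^2
\leq\sum_{i=1}^\ell\|E_P(m_i^*y)\|_2^2.
\]
So for some $i$, the contraction $a:=m_i^*/\sqrt\ell\in pQp$ satisfies $\|E_P(ay)\|_2\geq\|y\|_2/\ell$.

\step{Step 4, the unitary}
As $pQp$ is finite, $a=v_0|a|$ for a unitary $v_0\in pQp$.
Then $a$ is the average of the two unitaries $v_0\big(|a|\pm\sqrt{-1}\,(p-|a|^2)^{1/2}\big)$ of $pQp$.
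One of them, say $v$, satisfies $\|E_P(vy)\|_2\geq\|y\|_2/\ell$.
Put $u:=v+(1-p)$, so that $p\,uxu^*(1-p)=vy$.
Since $p\in P$,
\[
\|E_P(uxu^*)\|_2\geq\|p\,E_P(uxu^*)(1-p)\|_2=\|E_P(vy)\|_2\geq\frac{\|x\|_2}{6\ell}.
\qedhere
\]
\end{proof}

\subsection{Tunnels of modules}

Fix a representation $\beta:\cC\to\Bim(B)$.
In this subsection we suppress $\beta$ and its tensorator, and treat the objects of $\cC$ as bimodules.
Let $H_0:=L^2B_1$, and for $k\geq1$ let $H_k$ be a right $B_1$-module of dimension $d(W)^{-k}$.

\begin{defn}
A \emph{tunnel} is a finite or infinite sequence $u_1,u_2,\dots$ of right $B_1$-linear unitaries $u_k:H_k\boxtimes W\to H_{k-1}$.
\end{defn}

Lemma \ref{lem:Weight} gives $\dim W=d(W)$, so every finite tunnel can be extended, by \ref{F:dim}.
Composing the first $k$ unitaries of a tunnel gives a unitary $U_k:H_k\boxtimes W^k\to L^2B_1$.
Explicitly, $U_0=\id$ and $U_k=U_{k-1}(u_k\boxtimes\id_{W^{k-1}})$.

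Let $0\neq Y\in\cC_{1j}$.
The $\rm II_1$ factor $M_Y:=\End_{-B_j}(Y)$ does not depend on the tunnel.
Using $U_k\boxtimes\id_Y$ to identify the right modules $H_k\boxtimes W^kY$ and $Y$, we obtain two subalgebras of $M_Y$:
\[
Q_k:=\End_{-B_1}(H_k)\boxtimes\id_{W^kY},
\qquad\qquad
F_k(Y):=\id_{H_k}\boxtimes\End_\cC(W^kY).
\]
The $Q_k$ form a decreasing sequence of copies of $R$, and we identify $Q_k$ with $\End_{-B_1}(H_k)$.
The $F_k(Y)$ form an increasing sequence of finite dimensional algebras.
Since $H_k$ is an invertible $Q_k$--$B_1$ bimodule and $\beta$ is full,
\begin{equation}
\label{eq:RelativeCommutant}
F_k(Y)=Q_k'\cap M_Y.
\end{equation}
Given a unitary $v\in Q_k$, we may \emph{twist} the tunnel by $v$, that is, replace $u_{k+1}$ with $vu_{k+1}$.
This leaves $Q_l$ and $F_l(Y)$ unchanged for $l\leq k$, and conjugates them by $v$ for $l>k$.

\begin{thm}
\label{thm:Tunnel}
There is an infinite tunnel such that $\bigcup_kF_k(Y)$ is $\|\cdot\|_2$-dense in $M_Y$ for every $j$ and every non-zero $Y\in\cC_{1j}$.
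\end{thm}
\begin{proof}
Let $\ell:=\lceil d(W)^2\rceil$ and $\theta:=1-1/(72\ell^2)$.
Fix $Y$ and a self-adjoint $x\in M_Y$, and write $F_k=F_k(Y)$.
We claim that every tunnel of finite length $k\geq0$ has an extension, of some length $l>k$, with
\begin{equation}
\label{eq:Contraction}
\dist(x,F_l)^2\leq\theta\,\dist(x,F_k)^2.
\end{equation}
Put $x':=x-E_{F_k}(x)$.
We may assume $x'\neq0$.

\step{Applying the inequality}
Choose any $u_{k+1}$.
By \ref{F:Morita}, $L^2M_Y\cong Y\boxtimes\ol Y$ and $L^2Q_k\cong H_k\boxtimes\ol{H_k}$.
As $Q_k$--$Q_{k+1}$ bimodules, these become
\[
L^2M_Y\cong H_k\boxtimes\big(W^k\,Y\,\ol Y\,\ol W^{k+1}\big)\boxtimes\ol{H_{k+1}},
\qquad\qquad
L^2Q_k\cong H_k\boxtimes\ol W\boxtimes\ol{H_{k+1}}.
\]
The object in parentheses lies in $\cC_{11}$, so it embeds in a multiple of $\ol W$.
Hence $L^2M_Y$ embeds in a multiple of $L^2Q_k$.
Taking dimensions in the second formula gives
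\[
[Q_k:Q_{k+1}]=d(W)^{-k}\cdot d(W)\cdot d(W)^{k+1}\leq\ell.
\]
In view of \eqref{eq:RelativeCommutant}, Lemma \ref{lem:Estimate} applies to $Q_{k+1}\subset Q_k\subset M_Y$ and $x'$, and produces a unitary $u\in Q_k$.
Twist the tunnel by $u^*$.
Then $P:=Q_{k+1}\vee F_{k+1}$ satisfies $\|E_P(x')\|_2\geq\|x'\|_2/(6\ell)$.
As $x-x'\in F_k\subset P$,
\[
\dist(x,P)^2=\|x'\|_2^2-\|E_P(x')\|_2^2<\theta\,\|x'\|_2^2.
\]

\step{Using hyperfiniteness}
The factor $Q_{k+1}\cong R$ is generated by an increasing sequence of unital copies of $M_{2^m}(\bbC)$, $m\geq1$.
So one of these, say $K\cong M_{2^m}(\bbC)$, satisfies $\dist(x,K\vee F_{k+1})^2<\theta\,\|x'\|_2^2$.
Extend the tunnel arbitrarily to length $l:=k+1+m$.
The algebra $\id_{H_l}\boxtimes\End_\cC(W^m)\boxtimes\id_{W^{k+1}Y}$ lies in $Q_{k+1}\cap F_l$.
By \ref{W:matrix}, it contains a unital copy $K_0$ of $M_{2^m}(\bbC)$.
By \ref{F:conj}, $vK_0v^*=K$ for some unitary $v\in Q_{k+1}$.
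After twisting by $v$, which changes only $u_{k+2}$, we have $K\vee F_{k+1}\subset F_l$.
This proves \eqref{eq:Contraction}.

\step{Iterating}
Up to unitary isomorphism there are countably many objects $Y$.
For a representative of each class, choose a countable $\|\cdot\|_2$-dense set of self-adjoint elements $x\in M_Y$.
List the resulting pairs $(Y,x)$ in a sequence in which each pair occurs infinitely often, and extend the tunnel by applying the claim to each term in turn.
Extending a tunnel does not alter the algebras already built, and $\theta<1$ is fixed.
Hence $\dist(x,F_k(Y))\to0$ for every pair.
\end{proof}

\section{Representations of unitary multifusion categories}
\label{sec:Representations}

We construct one representation $\sigma$ from $\cC$ alone, and then use Theorem \ref{thm:Tunnel} to show that every representation is isomorphic to it.

\subsection{Existence}

For objects $Y,Z$ of $1_1\cC=\bigoplus_j\cC_{1j}$, define
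\[
\cM_0(Y,Z):=\varinjlim_k\Hom_\cC(W^kY,W^kZ),
\]
with connecting maps $f\mapsto\id_W\otimes f$.
The formula $\omega(f):=d(W)^{-k}\Tr(f)$, for $f\in\End_\cC(W^kY)$, defines a trace on $\cM_0(Y,Y)$.
Put $\|f\|_2:=\omega(f^*f)^{1/2}$.
Let $\cM(Y)$ be the finite von Neumann algebra generated by $\cM_0(Y,Y)$ in the GNS representation of $\omega$, and let $\cM(Y,Z)$ be the evident corner of $\cM(Y\oplus Z)$.

By Kaplansky's theorem, $\cM(Y,Z)$ consists of the $\|\cdot\|_2$-limits of norm bounded sequences in $\cM_0(Y,Z)$.
Composition, adjoints, and the maps $f\mapsto f\otimes\id_c$ for $c\in\cC$ preserve boundedness and are uniformly $\|\cdot\|_2$-continuous on bounded sets.
They therefore extend to $\cM$.
For non-zero $Y\in\cC_{1i}$ and $c\in\cC_{ij}$, the map $-\otimes\id_c$ is a normal unital embedding $\cM(Y)\to\cM(Yc)$, since it scales $\omega$ by $d(c)$.

\begin{lem}
\label{lem:Compactness}
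For non-zero $Y\in\cC_{1i}$ and $c\in\cC_{ij}$,
\[
(\cM(Y)\otimes\id_c)'\cap\cM(Yc)=\id_Y\otimes\End_\cC(c).
\]
\end{lem}
\begin{proof}
The inclusion $\supset$ is clear.
Below, $s$ runs over representatives of the simple objects of $\cC_{1i}$.
The natural endomorphisms of the functor $Z\mapsto Zc$ on $\cC_{1i}$ form a finite dimensional $\rm C^*$-algebra $\cE\cong\bigoplus_s\End_\cC(sc)$.
If $Z$ contains every $s$, then decomposing $Z$ into simple objects shows that $\eta\mapsto\eta_Z$ is a $*$-isomorphism from $\cE$ onto $(\End_\cC(Z)\otimes\id_c)'\cap\End_\cC(Zc)$.

Let $x$ lie in the left hand side, and let $x_k$ be its conditional expectation onto $\End_\cC(W^kYc)$.
Then $\|x_k-x\|_2\to0$, and $x_k$ commutes with $\End_\cC(W^kY)\otimes\id_c$.
By \ref{W:all}, for $k\geq1$ we can write $x_k=\eta^k_{W^kY}$ with $\eta^k\in\cE$ and $\|\eta^k\|\leq\|x\|$.
The morphisms
\[
\zeta^k_Z:=\eta^{k+1}_{WZ}-\id_W\otimes\,\eta^k_Z
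\]
are natural in $Z$, and $\zeta^k_{W^kY}=x_{k+1}-x_k$.
Writing $n_k(s)$ for the multiplicity of $s$ in $W^kY$, we obtain
\[
\|x_{k+1}-x_k\|_2^2=\sum_s\frac{n_k(s)}{d(W)^{k+1}}\,\Tr\big((\zeta^k_s)^*\zeta^k_s\big).
\]
By \ref{W:all}, $n_k(s)$ is at least the number of simple summands of $W^{k-1}Y$, counted with multiplicity.
That number is at least $d(W)^{k-1}d(Y)/\max_sd(s)$.
So the coefficients in this sum are bounded below independently of $k$, and $\zeta^k_s\to0$ for every $s$.
Compressing $\zeta^k_s$ by an isometry $1_1\to W$ gives $\eta^{k+1}_s-\eta^k_s$, so $\eta^{k+1}-\eta^k\to0$ as well.

Let $\eta\in\cE$ be a cluster point of the bounded sequence $(\eta^k)$.
The two limits just obtained give $\eta_{Ws}=\id_W\otimes\,\eta_s$ for every $s$.
Since $W$ contains every simple object of $\cC_{11}$, naturality yields
\begin{equation}
\label{eq:ModuleNatural}
\eta_{aZ}=\id_a\otimes\,\eta_Z\qquad\text{for all }a\in\cC_{11},\ Z\in\cC_{1i}.
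\end{equation}
In particular, $\eta_{W^kY}=\eta_Y$ in $\cM(Yc)$.
Thus $\|x_k-\eta_Y\|\leq\|\eta^k-\eta\|$ for all $k\geq1$, and so $x=\eta_Y$.

Finally, choose an isometry $r:1_i\to\ol YY$.
Naturality with respect to $\id_Y\otimes\,r$, together with \eqref{eq:ModuleNatural} for $a=Y\ol Y$, gives
\[
\eta_Y=(\id_Y\otimes\,r^*\otimes\id_c)\,\eta_{Y\ol YY}\,(\id_Y\otimes\,r\otimes\id_c)
=\id_Y\otimes\big((r^*\otimes\id_c)(\id_{\ol Y}\otimes\,\eta_Y)(r\otimes\id_c)\big).
\qedhere
\]
\end{proof}

Taking $c=1_i$ shows that $\cM(Y)$ is a factor for every non-zero $Y\in\cC_{1i}$.
It is finite and hyperfinite by construction, and infinite dimensional by \ref{W:matrix}.
Hence $\cM(Y)\cong R$.

Choose non-zero objects $V_i\in\cC_{1i}$ with $V_1=1_1$, and set
\[
V:=\bigoplus_iV_i,\qquad\qquad S:=\cM(V)=\bigoplus_i\cM(V_i)\cong R^{\oplus n}.
\]
For $c\in\cC$, the space $\cM(V,Vc)$ is a right Hilbert $S$-module under composition, with inner product $\xi^*\xi'$.
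An element $z\in S$ acts on it from the left by $\xi\mapsto(z\otimes\id_c)\xi$.
We define the $S$--$S$ bimodule
\[
\sigma(c):=\cM(V,Vc)\otimes_SL^2S.
\]
For a morphism $f$ of $\cC$, we let $\sigma(f)$ be composition with $\id_V\otimes f$.

\begin{prop}
\label{prop:Existence}
The functor $\sigma:\cC\to\Bim(S)$ is a representation.
\end{prop}
\begin{proof}
By \ref{W:all}, $WVc$ embeds in a multiple of $WV$.
Hence there are finitely many $\xi_t\in\cM(V,Vc)$ with
\begin{equation}
\label{eq:Frame}
\sum_t\xi_t\xi_t^*=\id_{Vc}.
\end{equation}
So the right Hilbert module $\cM(V,Vc)$ is isomorphic to $eS^m$ for the projection $e=(\xi_t^*\xi_{t'})_{t,t'}\in M_m(S)$.
On such modules, the completion $-\otimes_SL^2S$ does not change the spaces of right module maps, and it turns $\otimes_S$ into $\boxtimes_S$.
We may therefore argue with the modules $\cM(V,Vc)$ themselves.

We have $\sigma(1)=L^2S$, and we define the tensorator by
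\[
\cM(V,Va)\otimes_S\cM(V,Vb)\to\cM(V,Vab),
\qquad
\xi\otimes_S\xi'\mapsto(\xi\otimes\id_b)\xi'.
\]
It is bimodular, natural, and associative, and it preserves inner products.
It is also onto.
Indeed, if $(\xi_t)$ satisfies \eqref{eq:Frame} for $a$, then $g\in\cM(V,Vab)$ is the image of $\sum_t\xi_t\otimes_S(\xi_t^*\otimes\id_b)g$.
So $\sigma$ is a unitary tensor functor.

By \eqref{eq:Frame}, a right $S$-linear endomorphism $L$ of $\cM(V,Vc)$ is composition with a unique element of $\cM(Vc)$, namely $\sum_tL(\xi_t)\xi_t^*$.
For $0\neq c\in\cC_{ij}$ we have $Vc=V_ic$, so Lemma \ref{lem:Compactness} gives
\[
\End_{S-S}(\sigma(c))=(\cM(V_i)\otimes\id_c)'\cap\cM(V_ic)=\id_{V_i}\otimes\End_\cC(c)\cong\End_\cC(c).
\]
Taking $c=a\oplus b$ shows that $\sigma$ is fully faithful on $\cC_{ij}$.
Between objects of different components $\cC_{ij}$ there are no non-zero morphisms, either in $\cC$ or after applying $\sigma$.
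\end{proof}

\subsection{Uniqueness}

We prove the two parts of Theorem \ref{thm:B} in reverse order.

\begin{thm}[Theorem \ref{thm:B}, Part II]
\label{thm:B2}
The category $\cC$ has a representation.
Any two representations are related by an isomorphism $(\Phi,\phi)$, which can be chosen with $\dim\Phi_1=1$.
\end{thm}
\begin{proof}
Existence is Proposition \ref{prop:Existence}.
The condition $\dim\Phi_1=1$ is stable under composition and inversion.
So it suffices to find such an isomorphism from an arbitrary $\beta:\cC\to\Bim(B)$ to $\sigma$.

Take a tunnel for $\beta$ as in Theorem \ref{thm:Tunnel}.
For $Y,Z\in1_1\cC$ and $f\in\Hom_\cC(W^kY,W^kZ)$, define
\[
\Theta(f):=(U_k\boxtimes\id_{\beta(Z)})\,(\id_{H_k}\boxtimes\,\beta(f))\,(U_k^*\boxtimes\id_{\beta(Y)})\in\Hom_{-B}(\beta(Y),\beta(Z)),
\]
where we again suppress the tensorator of $\beta$.
Then $\Theta(\id_W\otimes f)=\Theta(f)$, so $\Theta$ is a $*$-functor on $\cM_0$.
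It agrees with $\beta$ at level $k=0$, and
\begin{equation}
\label{eq:ThetaEquivariant}
\Theta(f\otimes\id_c)=\Theta(f)\boxtimes\id_{\beta(c)}\qquad\text{for all }c\in\cC.
\end{equation}

Let $0\neq Y\in\cC_{1j}$, and let $e$ be the projection onto a subobject $Z$ of $W^kY$.
By \ref{F:Morita} and Lemma \ref{lem:Weight},
\[
\tr_{M_Y}(\Theta(e))=\frac{\dim(H_k\boxtimes\beta(Z))}{\dim(H_k\boxtimes\beta(W^kY))}=\frac{d(Z)}{d(W^kY)}=\frac{\omega(e)}{\omega(\id_Y)}.
\]
Thus $\Theta:\cM_0(Y,Y)\to M_Y$ preserves the normalized traces.
Its image $\bigcup_kF_k(Y)$ is dense, so it extends to an isomorphism $\cM(Y)\to M_Y$.
Passing to corners and summing over $j$, we obtain bijections
\[
\Theta:\cM(Y,Z)\to\Hom_{-B}(\beta(Y),\beta(Z))\qquad(Y,Z\in1_1\cC).
\]
By normality, they still respect composition and adjoints and satisfy \eqref{eq:ThetaEquivariant}.

Let $\Phi$ be the right $B$-module $\beta(V)$, with $S$ acting on the left through $\Theta:S\cong\End_{-B}(\Phi)$.
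This is an invertible $S$--$B$ bimodule by \ref{F:Morita}, and $\Phi_1=\beta(1_1)$ has dimension $1$.
Define
\[
\psi_c:\sigma(c)\boxtimes_S\Phi=\cM(V,Vc)\otimes_S\Phi\longrightarrow\beta(Vc)=\Phi\boxtimes_B\beta(c),
\qquad
\xi\otimes_Sh\mapsto\Theta(\xi)h.
\]
This map is isometric because $\Theta$ is a $*$-functor, and it is onto by \eqref{eq:Frame}.
It is right $B$-linear, it is left $S$-linear by \eqref{eq:ThetaEquivariant}, and it is natural in $c$ because $\Theta$ extends $\beta$.
By \eqref{eq:ThetaEquivariant} again, both $\psi_{ab}$ and $(\psi_a\boxtimes\id)(\id\boxtimes\,\psi_b)$ send $\xi\otimes_S\xi'\otimes_Sh$ to $(\Theta(\xi)\boxtimes\id_{\beta(b)})\Theta(\xi')h$.
So the unitaries $\phi_c:=\psi_c^*$ satisfy \eqref{eq:Coherence}, and $(\Phi,\phi)$ is an isomorphism from $\beta$ to $\sigma$.
\end{proof}

\begin{thm}[Theorem \ref{thm:B}, Part I]
\label{thm:B1}
The distortion induces a bijection from representations of $\cC$, modulo isomorphisms induced by $*$-isomorphisms of the underlying algebras, onto $\Hom(\cG_n,\bbR_{>0})$.
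\end{thm}
\begin{proof}
By \S\ref{sec:Distortion}, we may replace distortions with weights.

\step{Well-defined}
An induced isomorphism has $\dim\Phi_i=1$ for all $i$, so it preserves the weight by Lemma \ref{lem:ChangeWeight}(1).

\step{Injective}
Suppose $\alpha:\cC\to\Bim(A)$ and $\beta:\cC\to\Bim(B)$ have the same weight.
Take an isomorphism $(\Phi,\phi)$ from $\alpha$ to $\beta$ with $\dim\Phi_1=1$.
By Lemma \ref{lem:ChangeWeight}(1), $\dim\Phi_i$ does not depend on $i$, so it is always $1$.
As $\Phi_i$ is invertible, its left dimension is also $1$.
We may thus identify $\Phi$ with $L^2B$ as a left $B$-module.
The right action of $A$ fills out the commutant of $B$, so it is given by a $*$-isomorphism $\varphi:A\to B$.
Then $(\Phi,\phi)$ is induced by $\varphi$.

\step{Surjective}
Apply Lemma \ref{lem:ChangeWeight}(2) to $\sigma$.
\end{proof}

\section{Classification of finite depth hyperfinite multifactor inclusions}
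\label{sec:Inclusions}

\subsection{Weights of inclusions}

The \emph{weight} of an inclusion in $\Inc$ is the weight of the tautological representation $\cC(X)\subset\Bim(A\oplus B)$.
We use $D$, $\nu$, and $\kappa$ from \eqref{eq:FP}, which depend only on the shaded pair.

\begin{lem}
\label{lem:InclusionWeights}
Let $(\cC,X)$ be a shaded pair.
A vector $\lambda\in\bbR^n_{>0}$ is the weight of an inclusion in $\Inc$ with standard invariant $(\cC,X)$ if and only if
\begin{equation}
\label{eq:InclusionWeight}
\lambda_j=\sum_{i\in I_+}\lambda_iD_{ij}\qquad\text{for all }j\in I_-.
\end{equation}
For any such inclusion, $(\tr_B^{\rm Markov}(p_i))_{i\in I_+}$ is proportional to $(\lambda_i\nu_i)_{i\in I_+}$.
\end{lem}
\begin{proof}
Let $\alpha:\cC\to\Bim(A\oplus B)$ be a representation of weight $\lambda$, where $A$ and $B$ collect the summands indexed by $I_+$ and $I_-$.
By Lemma \ref{lem:Weight}, $\dim(\alpha(X)q_j)=\sum_iD_{ij}\lambda_i/\lambda_j$.
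So \eqref{eq:InclusionWeight} says exactly that $\alpha(X)\cong L^2B$ as a right $B$-module.
In particular, the weight of an inclusion satisfies \eqref{eq:InclusionWeight}.

Conversely, suppose $\lambda$ satisfies \eqref{eq:InclusionWeight}.
Take $\alpha$ of weight $\lambda$ from Theorem \ref{thm:B1}, and identify the right module $\alpha(X)$ with $L^2B$.
The left action of $A$ is faithful, because the graph of $X$ has no isolated vertex.
It therefore defines a unital inclusion $A\subset\End_{-B}(L^2B)=B$ with ${}_AL^2B_B=\alpha(X)$.
As $\alpha$ is fully faithful and $X$ generates $\cC$, this inclusion lies in $\Inc$, and $\alpha$ is an equivalence from $(\cC,X)$ onto its standard invariant.

For the last assertion, the matrices of Fact \ref{fact:Markov} are $T_{ij}=D_{ij}\lambda_i/\lambda_j$ and $\wt T_{ji}=D_{ij}\lambda_j/\lambda_i$.
Let $t:=(\lambda_j\nu_j)_{j\in I_-}$.
By \eqref{eq:FP}, $(Tt)_i=\kappa\lambda_i\nu_i$ and $\wt TTt=\kappa^2t$.
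So the Markov trace is proportional to $t$ on the $q_j$, and to $(\lambda_i\nu_i)_i$ on the $p_i$.
\end{proof}

\subsection{The two bijections}

\begin{thm}[Theorem \ref{thm:A}, Part I]
\label{thm:A1}
The assignment $(A\subset B)\mapsto(\cP_\bullet^{A\subset B},\tr_B^{\rm Markov}|_{Z(A)})$ induces a bijection from isomorphism classes in $\Inc$ onto isomorphism classes of pairs $(\cP_\bullet,\tau)$, where $\cP_\bullet\in\PA$ and $\tau$ is a faithful state on $\cP_{0,+}$.
\end{thm}
\begin{proof}
As in \S\ref{sec:StandardInvariants}, we regard members of $\PA$ as shaded pairs.

\step{Well-defined}
An isomorphism of inclusions transports ${}_AL^2B_B$ and the category it generates.
It preserves the Markov trace because that trace is unique.

\step{Injective}
Let $G$ be an equivalence from the standard invariant $(\cC,X)$ of $A\subset B$ to that of $\wt A\subset\wt B$, and suppose $G$ preserves the states.
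We then have two representations of $\cC$, namely the tautological one in $\Bim(A\oplus B)$ and the functor $G$ into $\Bim(\wt A\oplus\wt B)$.
By Lemma \ref{lem:InclusionWeights}, after scaling, their weights agree on $I_+$.
By \eqref{eq:InclusionWeight}, they then agree on $I_-$ as well.

Theorem \ref{thm:B1} now gives an isomorphism $(\Phi,\phi)$ between the two representations, induced by some $\varphi:A\oplus B\to\wt A\oplus\wt B$.
By Lemma \ref{lem:ChangeWeight}(1), $\varphi$ respects the numbering of the summands, so $\varphi(A)=\wt A$ and $\varphi(B)=\wt B$.
Write $\varphi_+$ and $\varphi_-$ for these two restrictions.
As $G(X)\cong L^2\wt B$, the component $\phi_X$ amounts to a unitary $U:L^2B\to L^2\wt B$ with
\[
U(a\xi b)=\varphi_+(a)\,U(\xi)\,\varphi_-(b)\qquad(a\in A,\ b\in B,\ \xi\in L^2B).
\]
Conjugation by $U$ carries the right action of $B$ onto that of $\wt B$.
Taking commutants, it carries the left action of $B$ onto that of $\wt B$.
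This isomorphism $B\to\wt B$ restricts to $\varphi_+$ on $A$, so it takes $A$ onto $\wt A$.

\step{Surjective}
Given $(\cC,X)$ and a faithful state $\tau=(\tau_i)_{i\in I_+}$ on $\bbC^{I_+}$, put $\lambda_i:=\tau_i/\nu_i$ for $i\in I_+$, and define $\lambda_j$ for $j\in I_-$ by \eqref{eq:InclusionWeight}.
Lemma \ref{lem:InclusionWeights} provides an inclusion with standard invariant $(\cC,X)$ whose Markov trace is proportional to $\tau$ on $Z(A)$.
Both are states, so they are equal.
\end{proof}

\begin{thm}[Theorem \ref{thm:A}, Part II]
\label{thm:A2}
The assignment $(A\subset B)\mapsto\cP_\bullet^{A\subset B}$ induces a bijection from Morita equivalence classes in $\Inc$ onto isomorphism classes in $\PA$.
\end{thm}
\begin{proof}
We use the description \eqref{eq:Morita} of Morita equivalence.

\step{Well-defined}
Given $\Phi_\pm$ as in \eqref{eq:Morita}, conjugation by $\Phi_+\oplus\Phi_-$ is a unitary tensor equivalence $\Bim(A\oplus B)\to\Bim(\wt A\oplus\wt B)$.
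It sends ${}_AL^2B_B$ to a copy of ${}_{\wt A}L^2\wt B_{\wt B}$, so it restricts to an equivalence of standard invariants.

\step{Injective}
As in the previous proof, an equivalence of standard invariants gives two representations of one category.
By Theorem \ref{thm:B2}, there is an isomorphism $(\Phi,\phi)$ between them.
By Lemma \ref{lem:ChangeWeight}(1), $\Phi_+:=\bigoplus_{i\in I_+}\Phi_i$ is an invertible $\wt A$--$A$ bimodule and $\Phi_-:=\bigoplus_{j\in I_-}\Phi_j$ is an invertible $\wt B$--$B$ bimodule.
The component $\phi_X$ gives \eqref{eq:Morita}.

\step{Surjective}
This follows from Theorem \ref{thm:A1}.
\end{proof}

\begin{rem}
When $A$ is a factor, $\cP_{0,+}=\bbC$ has only one state.
Theorem \ref{thm:A1} thus contains Popa's theorem \cite{Pop90} that a finite index, finite depth hyperfinite $\rm II_1$ subfactor is determined by its standard invariant.
\end{rem}

\end{document}
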